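\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bir}{\mathrm{Bir}}

\title{Counting plane Cremona maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We compute the characteristic numbers of plane Cremona maps of every degree $d\geq2$. These count the birational maps whose graphs meet general Schubert varieties in $\pp^2\times\pp^2$. The equations of a map and the equations of its inverse give two compactifications of the relevant parameter space, and neither dominates the other. We construct a space which dominates both, determine the limits of graphs along its boundary, and push all conditions forward to a sevenfold which does not depend on $d$. As a consequence, the variety of plane Cremona maps of degree $d\geq3$ has degree $3\binom{2d+3}{7}(7d^2+14d+1)$.
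\end{abstract}
\tableofcontents

\section{Introduction}
A birational map of the plane can be recorded by its own equations or by those of its inverse. The two descriptions lead to different compactifications, and an incidence condition which is linear on one of them has base points on the other. In degree one this is the problem of complete collineations, whose characteristic numbers $1,2,4,8,10,8,4,2,1$ go back to Hirst and Schubert \cite{hirst,schubert}. In this paper we solve the corresponding problem in every degree $d\geq2$. We work over the complex numbers.

\subsection{Cremona maps and their inverses}
\paragraph{Cremona maps.} Let $U$ and $V$ be vector spaces of dimension three, and let $\pp$ and $\pp'$ be the planes of lines in them. We write
$$\Bir_d\subset\pp(S^dU^\vee\otimes V)$$
for the set of triples of forms of degree $d$, without common factor, which define a birational map $\varphi:\pp\dashrightarrow\pp'$. Let $h,h'$ be the hyperplane classes. The closure $S_\varphi\subset\pp\times\pp'$ of the graph of $\varphi$ has class
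\begin{equation}\label{class}
h^2+d\,hh'+h'^2.
\end{equation}
In particular $\varphi^{-1}$ also has degree $d$. For $d\geq2$ the dimension of $\Bir_d$ is $4d+6$.

\paragraph{Characteristic numbers.} Three kinds of Schubert varieties impose conditions on a surface in $\pp\times\pp'$. They are $p\times\ell'$, $\ell\times p'$ and $p\times p'$, where $p,p'$ are points and $\ell,\ell'$ are lines. For a graph the conditions read
$$\varphi(p)\in\ell',\qquad \varphi^{-1}(p')\in\ell,\qquad \varphi(p)=p'.$$
Let $a+b+2c=4d+6$. The characteristic number $N_d(a,b,c)$ is the number of $\varphi\in\Bir_d$ such that $S_\varphi$ meets $a$ general varieties of the first kind, $b$ of the second and $c$ of the third.

\paragraph{Two compactifications.} Every solution turns out to be a de Jonqui\`eres map: it sends a pencil of lines to a pencil of lines. The two pencils and the isomorphism between them give a point of a smooth projective sevenfold $W$. The equations of $\varphi$ move in a vector bundle $\E$ on $W$, and those of $\varphi^{-1}$ move in a second bundle $\E'$. Inversion identifies $\pp(\E)$ and $\pp(\E')$ away from a divisor of $W$, but it does not extend in either direction (Example \ref{noext}).

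\subsection{Complete Cremona maps}
We construct a projective variety $\Gamma$, the space of complete Cremona maps, such that the following hold.
\begin{enumerate}
\item There is a commutative diagram
$$\xymatrix@R=1.2em{&\Gamma\ar[ld]\ar[rd]\\ \pp(\E)\ar[rd]&&\pp(\E')\ar[ld]\\&W}$$
whose upper arrows are birational.
\item $\Gamma$ and the spaces of graphs with marked points over it are flat over $W$, and their boundary fibers have explicit equivariant classes.
\end{enumerate}
These properties reduce every characteristic number to an integral on $W$. Our main result, Theorem \ref{main}, evaluates it as a sum of $36$ explicit terms for all $d,a,b,c$. For $d\geq3$ it gives, for instance,
\begin{align*}
N_d(4d+6,0,0)&=3\binom{2d+3}{7}(7d^2+14d+1),\\
N_d(a,b,5)&=d(d-1)(6d^2-14d+7)-\tfrac14(d-2)^2(a-b)^2,\\
N_d(a,b,6)&=6d^2-12d+3.
\end{align*}
The first number is the degree of the closure of $\Bir_d$. For $d=3,4,5$ it equals $11448$, $167310$ and $1266408$.

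In Section \ref{bundles} we construct $W$, $\E$ and $\E'$, and we diagonalize inversion near the boundary of $W$.

In Section \ref{complete} we construct $\Gamma$ and show that its intersection numbers are enumerative. The main point is to find the limit of the graph on each of the $d+1$ boundary components of $\Gamma$. A single formula describes all of these limits.

In Section \ref{numbers} we prove Theorem \ref{main} and deduce the closed formulas above, as well as the asymptotics for large $d$.

\paragraph{Relation to other works.} A modern construction of complete collineations is given by Vainsencher \cite{vainsencher}, and the device of closing up the graph of inversion comes from that theory. The case $c=7$ of our problem reduces to Chasles' problem of homography, whose three solutions were found by Hesse \cite{hesse}. The case $d=2$ can also be done directly on a Grassmannian, and we use it as a check (Example \ref{quadratic}).

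The varieties $\Bir_2$ and $\Bir_3$ are studied by Cerveau and D\'eserti \cite{cd}. Bisi, Calabri and Mella \cite{bcm} describe the irreducible components of $\Bir_d$ and their dimensions, and Blanc and Calabri \cite{bc} study their closures. We know of no earlier computation of the degree of $\Bir_d$, or of its characteristic numbers with $c<7$, for $d\geq3$. Other counts of surfaces are due to Coskun \cite{coskun} for scrolls and to Deopurkar and Patel \cite{dp} for Veronese surfaces. The degeneration in Proposition \ref{fiber} is a Mustafin variety of two lattices \cite{chsw}; we prove the description that we need.

For $d\geq4$ the variety $\Bir_d$ also has components of smaller dimension. They do not contribute to $N_d(a,b,c)$. We do not compute their own degrees, and our method does not apply to them as it stands.

\section{Bundles of de Jonqui\`eres maps}\label{bundles}
\subsection{Pairs of pencils}
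From now on $d\geq2$. We call $\varphi\in\Bir_d$ a \emph{de Jonqui\`eres map} if its net of curves has multiplicity $d-1$ at some point of $\pp$. The next lemma is known \cite{bcm}, and we recall the argument.

\begin{lemma}\label{others}
The maps in $\Bir_d$ which are not de Jonqui\`eres lie in a constructible set of dimension at most $4d+4$.
\end{lemma}
\begin{proof}
Resolve $\varphi$ by blowing up its $r$ base points, possibly infinitely near, and let $m_i$ be their multiplicities. A general curve of the net is irreducible, so $1\leq m_i\leq d-1$. Noether's equations \cite{ac} state that $\sum m_i=3d-3$ and $\sum m_i^2=d^2-1$. They give
$$\sum_i(m_i-1)(d-1-m_i)=(d-1)(2d-1-r).$$
The largest multiplicity occurs at a point of $\pp$. If $\varphi$ is not de Jonqui\`eres, then no $m_i$ equals $d-1$. Hence $d\geq3$, and by Noether's equations not all $m_i$ equal $1$. The left hand side is then positive, so $r\leq2d-2$.

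On the blown up surface the net is a complete linear system, since it is pulled back from $\pp'$ by a birational morphism. Thus the base points and their multiplicities determine $\varphi$ up to $\mathrm{PGL}(V)$. Sequences of $r$ blow-ups depend on $2r$ parameters, and $2r+8\leq4d+4$.
\end{proof}

\begin{construction}\label{W}
Let $W$ be the variety of triples $(o,o',[F])$, where $o\in\pp$, $o'\in\pp'$ and $F$ is a nonzero bilinear form on $(U/o)\times(V/o')$. It is a $\pp^3$-bundle over $\pp\times\pp'$. The group $G=\mathrm{SL}(U)\times\mathrm{SL}(V)$ has two orbits on $W$.

On the open orbit $W^\circ$ the form $F$ has rank two. The equation $F=0$ then defines an isomorphism between the pencils of lines through $o$ and through $o'$. On the closed orbit $\Delta$ the form is the product of the equations of a line through $o$ and a line through $o'$. So $\Delta$ is a divisor, isomorphic to the product of the flag varieties of $U$ and $V$.
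\end{construction}

\begin{notation}\label{slice}
Fix bases $u_i$ of $U$ and $v_i$ of $V$, with dual coordinates $X_i$ and $Y_i$. The \emph{slice} is the line $\A^1\subset W$ given by
$$o=[u_3],\qquad o'=[v_3],\qquad F_t=X_1Y_1-tX_2Y_2.$$
It meets $\Delta$ transversally at $t=0$. We denote this point of $W$ by $0$, and fibers over it by the subscript $0$.

Let $T\subset G$ be the diagonal torus, and let $x_i,y_i$ be the weights of $X_i,Y_i$. Thus $\sum x_i=\sum y_i=0$. The tangent weights of $W$ at $0$ are $x_j-x_i$ and $y_j-y_i$ for $i<j$, together with the normal weight of $\Delta$,
$$\delta=x_2+y_2-x_1-y_1.$$
The $T$-fixed points of $W$ are the $36$ translates of $0$ under the Weyl group $S_3\times S_3$.
\end{notation}

\begin{lemma}\label{flat}
Let $M$ be a $G$-variety and let $Z^\circ\subset W^\circ\times M$ be a $G$-stable locally closed subvariety, with closure $Z\subset W\times M$. Then $Z$ is flat over $W$, and $Z|_{\A^1}$ is the scheme-theoretic closure of $Z^\circ|_{\A^1}$.
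\end{lemma}
\begin{proof}
The action map $G\times\A^1\to W$ is smooth and surjective, because the slice is transverse to both orbits. The pull-back of $Z$ is isomorphic to $G\times Z|_{\A^1}$. Closure commutes with flat base change, which proves the second claim. In particular $t$ is not a zero divisor on $Z|_{\A^1}$. Over the orbit $W^\circ$ flatness follows from generic flatness. Hence $Z|_{\A^1}$ is flat over $\A^1$, and flatness descends to $W$.
\end{proof}

\subsection{Construction of $\E$ and $\E'$}
\begin{construction}\label{E}
To a point $(o,o',[F])$ of $W^\circ$ we attach the space of $\varphi\in S^dU^\vee\otimes V$ which vanish to order at least $d-1$ at $o$ and satisfy $F(X,\varphi(X))=0$. Let $\E$ be the closure of the union of these spaces in $W\times(S^dU^\vee\otimes V)$.

On the slice, for $t\neq0$, the solutions are
\begin{equation}\label{phi}
\varphi=(tX_2Q,\ X_1Q,\ CX_3+D),\qquad Q=AX_3+B,
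\end{equation}
where $A,B,C,D$ are forms in $X_1,X_2$ of degrees $d-2,d-1,d-1,d$. The linear map $(A,B,C,D)\mapsto\varphi$ is still injective at $t=0$. By Lemma \ref{flat}, $\E$ is a subbundle of rank $4d$. Exchanging $U$ and $V$ gives a subbundle $\E'$ of $W\times(S^dV^\vee\otimes U)$.
\end{construction}

If $t\neq0$ and $AD-BC\neq0$, then we can solve (\ref{phi}) for $X$. We find that $\varphi$ is birational, with inverse
\begin{equation}\label{psi}
\iota(\varphi)=(Y_2Q',\ t^{-1}Y_1Q',\ D-BY_3),\qquad Q'=AY_3-C.
\end{equation}
Here $A,B,C,D$ are evaluated at $(X_1,X_2)=(Y_2,t^{-1}Y_1)$. This formula is linear in $\varphi$ and defines an isomorphism $\E_t\to\E'_t$. Inversion commutes with $G$, so it induces an isomorphism
$$\iota:\pp(\E)|_{W^\circ}\longrightarrow\pp(\E')|_{W^\circ}.$$

\begin{lemma}\label{cover}
The image of $\pp(\E)\to\pp(S^dU^\vee\otimes V)$ is the closure of the set of de Jonqui\`eres maps, and each de Jonqui\`eres map comes from a point over $W^\circ$. The map has degree $k_d$ onto its image, where $k_2=3$ and $k_d=1$ for $d\geq3$.
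\end{lemma}
\begin{proof}
A general triple (\ref{phi}) has no common factor, so it is a de Jonqui\`eres map. Conversely, let $\varphi\in\Bir_d$ have multiplicity $d-1$ at $o$. A general line through $o$ is mapped to a line. These image lines are the general fibers of $\varphi^{-1}$ followed by the projection from $o$, so they form a pencil. Hence there is a unique point $(o,o',[F])\in W^\circ$ with $F(X,\varphi(X))=0$.

It remains to count the choices of $o$. A general quadratic map has three base points. For $d\geq3$ the point $o$ is unique: since $2(d-1)>d$, the line joining two such points would be a common factor.
\end{proof}

\begin{lemma}\label{diagonal}
There are frames $\varphi^1,\dots,\varphi^{4d}$ of $\E|_{\A^1}$ and $\psi^1,\dots,\psi^{4d}$ of $\E'|_{\A^1}$, and integers $w_1\leq\dots\leq w_{4d}$, such that
$$\iota(\varphi^i)=t^{-w_i}\psi^i.$$
Up to sign, their values at $t=0$ are as follows.
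$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l}
&w=w_i&\varphi^i&\psi^i\\\hline
A&1\leq w\leq d-1&X_1^{d-w}X_2^{w-1}X_3\otimes v_2&Y_1^wY_2^{d-w-1}Y_3\otimes u_2\\
B&0\leq w\leq d-1&X_1^{d-w}X_2^{w}\otimes v_2&Y_1^wY_2^{d-w-1}Y_3\otimes u_3\\
C&1\leq w\leq d&X_1^{d-w}X_2^{w-1}X_3\otimes v_3&Y_1^wY_2^{d-w}\otimes u_2\\
D&0\leq w\leq d&X_1^{d-w}X_2^{w}\otimes v_3&Y_1^wY_2^{d-w}\otimes u_3
\end{array}$$
\end{lemma}
\begin{proof}
Define the $\varphi^i$ by taking one of $A,B,C,D$ in (\ref{phi}) to be a monomial and the other three to be zero. By (\ref{psi}), the sections $\psi^i=t^{w_i}\iota(\varphi^i)$ are regular at $t=0$ and have the listed values. These values are linearly independent, so the $\psi^i$ form a frame.
\end{proof}

\begin{notation}\label{weights}
Let $e_i$ and $f_i$ be the $T$-weights of $\varphi^i$ and $\psi^i$ at $t=0$. They are read from the table. For example, row $D$ gives
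$$e_i=(d-w)x_1+wx_2-y_3,\qquad f_i=wy_1+(d-w)y_2-x_3.$$
In all four rows we have
\begin{equation}\label{shift}
f_i-e_i=\kappa-w_i\delta,\qquad \kappa=\delta+(d-2)(y_2-x_1).
\end{equation}
Indices with the same $w_i$ may be ordered in any way.
\end{notation}

\begin{example}\label{noext}
Choose $i,j$ with $w_i<w_j$ and a scalar $\lambda$. The family $[\varphi^i+\lambda t^{w_j-w_i}\varphi^j]$ tends to $[\varphi^i]$ for every $\lambda$. Its image under $\iota$ tends to $[\psi^i+\lambda\psi^j]$. So $\iota$ does not extend to a morphism on $\pp(\E)$. By symmetry neither does $\iota^{-1}$ on $\pp(\E')$.
\end{example}

\section{Complete Cremona maps}\label{complete}
\subsection{Construction}
\begin{construction}
Let $\Gamma\subset\pp(\E)\times_W\pp(\E')$ be the closure of the graph of $\iota$. It is irreducible of dimension $4d+6$. Let $\Gamma^\circ$ be the dense open set of pairs $(\varphi,\psi)$ over $W^\circ$ with $\varphi\in\Bir_d$.

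For $n\geq0$ let $\cS^n\subset\Gamma\times(\pp\times\pp')^n$ be the closure of
$$\{(\varphi,\psi,q_1,\dots,q_n):(\varphi,\psi)\in\Gamma^\circ,\ q_j\in S_\varphi\}.$$
The locus where no $q_j$ lies over a base point of $\varphi$ is dense, and it is isomorphic to an open subset of $\Gamma^\circ\times\pp\times\dots\times\pp$. So $\cS^n$ is irreducible of dimension $4d+6+2n$. It has evaluation maps $ev_j:\cS^n\to\pp\times\pp'$. By Lemma \ref{flat}, both $\Gamma$ and $\cS^n$ are flat over $W$.
\end{construction}

\begin{proposition}\label{enum}
Let $n=a+b+c$. Let $\gamma_1,\dots,\gamma_n$ consist of $a$ copies of $h^2h'$, $b$ copies of $hh'^2$ and $c$ copies of $h^2h'^2$. Then $N_d(a,b,c)$ is finite and
$$k_d\,N_d(a,b,c)=\int_{\cS^n}ev_1^*\gamma_1\cdots ev_n^*\gamma_n.$$
\end{proposition}
\begin{proof}
The conditions define a general translate $\Omega$ of a smooth subvariety of $(\pp\times\pp')^n$, of codimension $4d+6+2n$. We apply Kleiman's transversality theorem \cite{kleiman} for the transitive action of $G^n$.

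By Lemma \ref{others}, the $n$-tuples of points on graphs of maps which are not de Jonqui\`eres lie in a set of dimension at most $4d+4+2n$. This set misses $\Omega$. By Lemma \ref{cover}, every solution therefore comes from a point of $\cS^n$.

The preimage of $\Omega$ in $\cS^n$ is finite and reduced, and it lies in any dense open set chosen in advance. Choose this set so that $\varphi$ has exactly $k_d$ preimages in $\Gamma$, all in $\Gamma^\circ$, and so that no $q_j$ lies over a base point of $\varphi$ or of $\varphi^{-1}$. Each condition fixes one component of $q_j$, and $\varphi$ then determines the other. Thus each solution is counted $k_d$ times.
\end{proof}

\subsection{The boundary fiber}
Let $\mu$ and $\nu$ be the equivariant first Chern classes of $\cO(1)$ on $\pp(\E)$ and $\pp(\E')$. Let $z_i$ and $z_i'$ be the coordinates dual to the frames of Lemma \ref{diagonal}. Over $0$, the hyperplanes $z_i=0$ and $z_i'=0$ have classes $\mu+e_i$ and $\nu+f_i$. Put
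$$L_i=\pp\langle\varphi^1,\dots,\varphi^i\rangle\times\pp\langle\psi^i,\dots,\psi^{4d}\rangle\subset\pp(\E_0)\times\pp(\E_0').$$
For $0\leq k\leq d$ let $I_k=\{i:w_i=k\}$. Let $\Lambda_k\subset\pp(\E_0)\times\pp(\E_0')$ be defined by
$$z_i=0\ \ (w_i>k),\qquad z_i'=0\ \ (w_i<k),\qquad z_iz_j'=z_jz_i'\ \ (i,j\in I_k).$$
Matrices of rank at most one form an irreducible variety, so $\Lambda_k$ is irreducible. Its dimension is $4d-1$.

\begin{proposition}\label{fiber}
The components of $\Gamma_0$ are $\Lambda_0,\dots,\Lambda_d$, and $\Gamma|_{\A^1}\to\A^1$ is smooth at their generic points. In the $T$-equivariant Chow ring of $\pp(\E_0)\times\pp(\E_0')$ we have
$$[\Gamma_0]=\sum_{i=1}^{4d}[L_i].$$
\end{proposition}
\begin{proof}
By Lemma \ref{diagonal}, the equations
$$z_jz_i'=t^{w_j-w_i}z_iz_j'\qquad(i<j)$$
hold on $\Gamma|_{\A^1}$. A solution with $t=0$ lies in $\Lambda_k$, where $k$ is the largest $w_j$ with $z_j\neq0$. Conversely, let $i\in I_k$ and consider the chart $z_i=z_i'=1$. In this chart $\Gamma|_{\A^1}$ is given by
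$$z_j=t^{w_j-k}z_j'\ \ (w_j\geq k),\qquad z_j'=t^{k-w_j}z_j\ \ (w_j<k).$$
This is an affine space over $\A^1$, and its fiber at $0$ is a dense open subset of $\Lambda_k$. The first claim follows.

Inside the product of linear spaces defined by the first two sets of equations of $\Lambda_k$, the third set says that a matrix with two rows has rank at most one. By (\ref{shift}) the difference $f_i-e_i$ is constant on $I_k$, so this matrix is an equivariant map of bundles. The locus has the expected codimension $|I_k|-1$. By the Thom--Porteous formula \cite[Theorem 14.4]{fulton} its class is
$$\sum_{i\in I_k}\ \prod_{j\in I_k,\ j>i}(\mu+e_j)\prod_{j\in I_k,\ j<i}(\nu+f_j).$$
The term with index $i$ is $[L_i]$.
\end{proof}

\begin{notation}\label{bracket}
Let $s_j(e_1,\dots,e_i)$ be the part of degree $j$ of $\prod_{l\leq i}(1+e_l)^{-1}$, with $s_j=0$ for $j<0$. We define a map $\langle\ \rangle$ on polynomials in $\mu,\nu$, linear over $\Q[x,y]$, by
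$$\langle\mu^a\nu^b\rangle=\sum_{i=1}^{4d}s_{a-i+1}(e_1,\dots,e_i)\ s_{b-4d+i}(f_i,\dots,f_{4d}).$$
The $i$-th term is the integral over $L_i$. By Proposition \ref{fiber}, $\langle\ \rangle$ is equivariant integration over $\Gamma_0$.
\end{notation}

\subsection{Limits of graphs}
Write $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ and $\psi=(\psi_1,\psi_2,\psi_3)$. Over $0$ we have $\varphi_1=\psi_1=0$. Consider the following subschemes of $\Gamma_0\times\pp\times\pp'$:
\begin{align*}
R&=\{Y_1=0,\ \varphi_2(X)Y_3=\varphi_3(X)Y_2\},\\
R'&=\{X_1=0,\ \psi_2(Y)X_3=\psi_3(Y)X_2\},\\
R''&=\{X_1=Y_1=0\}.
\end{align*}
Since $\varphi$ and $\psi$ are nonzero, all their fibers over $\Gamma_0$ are complete intersection surfaces. So all three are flat over $\Gamma_0$. The second equation of $R$ has weight $y_2+y_3=-y_1$, and that of $R'$ has weight $-x_1$. Hence $[R]+[R']-d[R'']$ has equivariant class
\begin{multline*}
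\sigma=(h'-y_1)(\mu+dh+h'+y_1)+(h-x_1)(\nu+dh'+h+x_1)\\-d(h-x_1)(h'-y_1).
\end{multline*}
We write $\sigma_j$ for this class on the $j$-th copy of $\pp\times\pp'$.

\begin{proposition}\label{limit}
We have $[\cS^n_0]=\sigma_1\cdots\sigma_n\cap[\Gamma_0\times(\pp\times\pp')^n]$.
\end{proposition}
\begin{proof}
We show that $[\cS^n_0]$ is, as a cycle, the $n$-th fiber power of $[R]+[R']-d[R'']$ over $\Gamma_0$.

The equations $F(X,Y)=0$, $\varphi(X)\wedge Y=0$ and $\psi(Y)\wedge X=0$ hold on $\cS^1$. Since $F_0=X_1Y_1$, the support of $\cS^1_0$ lies in $R\cup R'$. So the fibers of $\cS^n_0\to\Gamma_0$ have dimension at most $2n$. By flatness over $W$, the scheme $\cS^n_0$ has pure dimension $4d-1+2n$. Therefore each of its components dominates some $\Lambda_k$. The same holds for fiber products of $R,R',R''$, because these are flat over $\Gamma_0$. It is thus enough to compare the two cycles over the generic point of $\Lambda_k$.

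By Proposition \ref{fiber}, the local ring of $\Gamma|_{\A^1}$ at this point is a discrete valuation ring with uniformizer $t$. By Lemma \ref{flat}, over this ring $\cS^n$ is the closure of its generic fiber $S_\varphi\times\dots\times S_\varphi$. In particular $\cS^1$ is flat over it. The $n$-th fiber power of $\cS^1$ is then flat as well, so it coincides with $\cS^n$. We may therefore assume $n=1$.

At the generic point of $\Lambda_k$, the triple $\varphi$ is the generic combination of the $\varphi^i$ with $w_i\leq k$. By the table in Lemma \ref{diagonal}, both $\varphi_2$ and $\varphi_3$ are nonzero multiples of $X_1^{d-k}$. The two quotients are coprime. Indeed, the second one moves independently of the first, in a linear system which contains $X_1^k$ and $X_2^k$. It follows that
$$[R]=[R_1]+(d-k)[R''],$$
where $R_1$ is the graph of a rational map from $\pp$ to the line $Y_1=0$. It is irreducible, of class $h'(kh+h')$. In the same way $[R']=[R_2]+k[R'']$, where $R_2$ is irreducible of class $h((d-k)h'+h)$.

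The limit of the graph is supported on $R\cup R'$, so it has the form
$$m_1[R_1]+m_2[R_2]+m_3[R''].$$
Its class is (\ref{class}). The coefficients of $h'^2$ and $h^2$ give $m_1=m_2=1$, and the coefficient of $hh'$ then gives $m_3=0$. Finally $[R_1]+[R_2]=[R]+[R']-d[R'']$.
\end{proof}

\section{Computation of the characteristic numbers}\label{numbers}
Put
$$\tau=-y_1\mu-x_1\nu-x_1^2-y_1^2-d\,x_1y_1.$$

\begin{lemma}\label{push}
The classes $h^2h'$, $hh'^2$ and $h^2h'^2$ have $G$-equivariant lifts $\gamma$ for which $\int_{\pp\times\pp'}\sigma\gamma$ equals $\mu$, $\nu$ and $\tau$ respectively.
\end{lemma}
\begin{proof}
On $\pp$ we have $\prod(h-x_i)=0$ and $\sum x_i=0$. So the integrals of $h^2,h^3,h^4$ are $1,0,g(x)$, where $g(x)=\sum_{i\leq j}x_ix_j$. The same holds on $\pp'$. Expanding $\sigma$ gives
\begin{gather*}
\int\sigma h^2=1,\qquad\int\sigma h^2h'=\mu,\qquad\int\sigma hh'^2=\nu,\\
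\int\sigma h^2h'^2=\tau+g(x)+g(y).
\end{gather*}
For the third lift we take $h^2h'^2-(g(x)+g(y))h^2$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$ and $a+b+2c=4d+6$. Let $k_2=3$ and $k_d=1$ for $d\geq3$. With Notation \ref{weights} and Notation \ref{bracket} we have
$$N_d(a,b,c)=\frac1{k_d}\sum_{S_3\times S_3}\frac{\langle\mu^a\nu^b\tau^c\rangle}{(x_2+y_2-x_1-y_1)\prod_{i<j}(x_j-x_i)(y_j-y_i)}.$$
The sum runs over all permutations of $(x_1,x_2,x_3)$ and of $(y_1,y_2,y_3)$, and the variables satisfy $\sum x_i=\sum y_i=0$.
\end{theorem}
\begin{proof}
Lift the classes $\gamma_j$ of Proposition \ref{enum} as in Lemma \ref{push}. Let $\alpha$ be the push-forward of $\prod ev_j^*\gamma_j\cap[\cS^n]$ to $W$. It is a $G$-equivariant class of codimension $7$, and $\int_W\alpha=k_dN_d(a,b,c)$.

Since $\cS^n$ is flat and proper over $W$, the restriction of $\alpha$ to $0$ is the integral over $\cS^n_0$. Proposition \ref{limit} and Lemma \ref{push} give
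$$\alpha|_0=\int_{\Gamma_0}\mu^a\nu^b\tau^c=\langle\mu^a\nu^b\tau^c\rangle.$$
The restrictions to the other fixed points are obtained by permuting the variables. By the Bott residue formula \cite{eg}, $\int_W\alpha$ is the sum of these restrictions, each divided by the product of the tangent weights. The weights are listed in Notation \ref{slice}.
\end{proof}

The sum is a constant, so it can be evaluated at any numbers $x_i,y_i$ with $\sum x_i=\sum y_i=0$ for which the denominators do not vanish.

\begin{notation}\label{table}
Let $H,H'$ be the pull-backs of $h,h'$ to $W$, and let $\varepsilon$ be the class of $\cO(1)$ on the $\pp^3$-bundle $W\to\pp\times\pp'$. They restrict to $x_3$, $y_3$ and $-x_1-y_1$ at $0$. Put $\eta=\varepsilon-H'$. The push-forward of $\sum_j\varepsilon^j$ to $\pp\times\pp'$ is
$$(1+H)^3(1+H')^3/(1+H+H').$$
For $0\leq i,j\leq2$ this gives
$$\int_WH^iH'^j\varepsilon^{7-i-j}=\begin{pmatrix}3&3&1\\3&5&2\\1&2&1\end{pmatrix}_{ij},\quad
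\int_WH^iH'^j\eta^{7-i-j}=\begin{pmatrix}3&-3&1\\3&-5&2\\1&-2&1\end{pmatrix}_{ij}.$$
\end{notation}

\begin{corollary}\label{degree}
The closure of $\Bir_d$ in $\pp(S^dU^\vee\otimes V)$ has degree
$$N_d(4d+6,0,0)=\frac3{k_d}\binom{2d+3}{7}(7d^2+14d+1).$$
\end{corollary}
\begin{proof}
Let $s(\E)=c(\E)^{-1}$. We have $\langle\mu^{4d-1+j}\rangle=s_j(\E)|_0$, so the characteristic number is $k_d^{-1}\int_Ws_7(\E)$. By Lemmas \ref{others} and \ref{cover} this is also the degree.

Let $\mathcal P_m$ be the bundle of forms of degree $m$ which vanish to order at least $m-1$ at $o$. It is the kernel of the surjection $S^mU^\vee\otimes\cO\to S^{m-2}U^\vee\otimes\cO(2H)$ given by the derivatives of order $m-2$. By (\ref{phi}), reduction of $\varphi$ modulo $o'$ gives an exact sequence
$$0\to\mathcal P_d(-H')\to\E\to\mathcal P_{d-1}(-\eta)\to0.$$
Here $\cO(-\eta)=\cO(-\varepsilon)\otimes\det(V/o')$ is spanned on the slice by $tX_2\otimes v_1+X_1\otimes v_2$. Therefore
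\begin{equation}\label{segre}
s(\E)=\frac{\left(1+\frac{2H}{1-H'}\right)^{\binom d2}\left(1+\frac{2H}{1-\eta}\right)^{\binom{d-1}2}}{(1-H')^{2d+1}(1-\eta)^{2d-1}}.
\end{equation}
We integrate with the second matrix of Notation \ref{table}. Put $K=(d-1)\binom{2d+3}{4}/35$. The terms of degree $0,1,2$ in $H$ contribute
\begin{gather*}
K(2d-1)(2d-3),\qquad 7Kd(4d^2-12d+20),\\
7Kd(d-2)(4d^2+4d+7).
\end{gather*}
Their sum is $K(2d-1)(2d-3)(7d^2+14d+1)$, and $K(2d-1)(2d-3)=3\binom{2d+3}7$.
\end{proof}

\begin{corollary}\label{many}
We have $N_d(a,b,c)=0$ for $c\geq8$, and
\begin{align*}
k_dN_d(a,b,7)&=3,\\
k_dN_d(a,b,6)&=6d^2-12d+3,\\
k_dN_d(a,b,5)&=d(d-1)(6d^2-14d+7)-\tfrac14(d-2)^2(a-b)^2.
\end{align*}
\end{corollary}
\begin{proof}
Let $c\geq5$. Then the coefficients of $\tau^c$ lie in the ideal $J=(x_1,y_1)^5$. A numerator in $\delta J$ contributes nothing to the sum in Theorem \ref{main}. Indeed, its contribution is the integral of an element of $J$ over the product of flag varieties $\Delta$, where $x_1^3=y_1^3=0$.

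The sum $\sum_i(\nu+f_i-\mu-e_i)[L_i]$ telescopes to zero. By (\ref{shift}), it follows that $\langle(\nu-\mu+\kappa)\Phi\rangle\in\delta J$ whenever $\Phi$ has coefficients in $J$. So we may substitute $\nu=\mu-\kappa$. This turns $\tau$ into
$$\varepsilon(\mu-\kappa-\varepsilon)-(d-2)y_1y_2-y_1\delta,$$
and the last term may be dropped for the same reason. Now $\kappa$ is the restriction of $d\varepsilon-H-(d-1)H'$, and $y_1y_2$ is the restriction of $c_2(V/o')$, which lifts $H'^2$. We obtain
$$k_dN_d(a,b,c)=\int_{\pp(\E)}\mu^a(\mu-\kappa)^b\bigl(\varepsilon(\mu-\kappa-\varepsilon)-(d-2)H'^2\bigr)^c.$$
Since $H'^3=0$, this equals $M_0-c(d-2)M_1$, where
$$M_j=\int_W\varepsilon^{c-j}H'^{2j}\,s(\E)(1-\kappa)^b(1-\kappa-\varepsilon)^{c-j}.$$
For $c\geq8$ both integrals vanish for reasons of degree. For $c=7$ we have $M_0=3$ and $M_1=0$. The other cases follow from (\ref{segre}) and Notation \ref{table}. For $c=6$ we find $M_0=6d^2-6d-9$ and $M_1=1$. For $c=5$, with $m=(a-b)/2$, we find
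\begin{align*}
M_0&=6(d^2-d-1)^2+(d-2)(d+6)+(d-2)^2(2d-6+5m-m^2),\\
M_1&=2d^2-4d+3+(d-2)m.\qedhere
\end{align*}
\end{proof}

\begin{corollary}
Fix $c\leq7$. As $d\to\infty$ we have, uniformly in $a$ and $b$,
$$N_d(a,b,c)=\frac1{(7-c)!}\int_W\varepsilon^c\left(\frac{a^2H+2ab\,\varepsilon+b^2H'}{8}\right)^{7-c}+O(d^{13-2c}).$$
In particular
$$N_d(a,b,0)=\frac{a^5b^5(14a^4+98a^3b+183a^2b^2+98ab^3+14b^4)}{105\cdot2^{21}}+O(d^{13}).$$
\end{corollary}
\begin{proof}
We evaluate Theorem \ref{main} at fixed general numbers $x_i,y_i$. Only indices $i=a+O(1)$ occur in the bracket. For these, the table in Lemma \ref{diagonal} gives $-\sum_{l\leq i}e_l=\Theta_1+O(d)$ and $-\sum_{l\geq i}f_l=\Theta_2+O(d)$, where
$$\Theta_1=\frac{a^2x_3-2ab\,x_1}{8},\qquad\Theta_2=\frac{b^2y_3-2ab\,y_1}{8}.$$
The power sums of degree $j$ of the weights are $O(d^{j+1})$. Hence
$$s_j(e_1,\dots,e_i)=\Theta_1^j/j!+O(d^{2j-1}),$$
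and similarly for the $f_l$. So a monomial of $\mu^a\nu^b\tau^c$ of degree $4d-1+j$ in $\mu,\nu$ has bracket $(\Theta_1+\Theta_2)^j/j!+O(d^{2j-1})$. Terms of the binomial expansion can be missing only if $a<7$ or $b<7$. In that case $\Theta_1$, respectively $\Theta_2$, is $O(d)$, and the missing terms are within the error.

Each use of the constant term of $\tau$, which is $O(d)$, lowers $j$ by one. So only $(-y_1\mu-x_1\nu)^c$ contributes to the main term, with $j=7-c$. This proves the first formula. The second follows from Notation \ref{table}.
\end{proof}

\begin{example}\label{quadratic}
We check the case $d=2$ in a different way. A general quadratic map corresponds to a pencil of bilinear forms on $U\times V$. Pencils form the Grassmannian $\mathrm{Gr}(2,9)$, whose Pl\"ucker class $\xi$ has degree $429$. The triples $\varphi$ and $\psi$ are the two components of the Pl\"ucker vector in
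$$\wedge^2(U^\vee\otimes V^\vee)=(S^2U^\vee\otimes\wedge^2V^\vee)\oplus(\wedge^2U^\vee\otimes S^2V^\vee).$$
Their zero schemes are smooth and disjoint. That of $\varphi$ is the copy of $\pp^2\times\pp^2$ formed by tensor products of a plane in $U^\vee$ and a line in $V^\vee$. Let $\beta_1,\beta_2$ be its hyperplane classes and $\mathcal N$ its normal bundle. Then $\xi=\beta_1+2\beta_2$ and
$$s(\mathcal N(-\xi))=\frac{(1+2\beta_1)^3(1+\beta_2)^6}{1+2\beta_1+\beta_2}.$$
For $j=0,\dots,4$ the numbers $\int s_j(\mathcal N(-\xi))\xi^{4-j}$ are $24,78,114,96,60$. By the excess intersection formula \cite[Proposition 9.1.1]{fulton}, for $a\geq10$ one subtracts the first $a-9$ of them from $429$. Hence $N_2(14-b,b,0)$, for $b=0,\dots,7$, is
$$57,\ 117,\ 213,\ 327,\ 405,\ 429,\ 429,\ 429.$$
For $b=0,1,2,3$ the sum in Theorem \ref{main} equals $171,351,639,981$, which is three times the values above. For $c=5,6,7$ Corollary \ref{many} gives $2,1,1$, the degrees of $\mathrm{Gr}(2,9-c)$.
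\end{example}

\begin{thebibliography}{99}
\bibitem{ac} M. Alberich-Carrami\~nana, Geometry of the plane Cremona maps. Lecture Notes in Math. 1769, Springer, 2002.
\bibitem{bcm} C. Bisi, A. Calabri, M. Mella, On plane Cremona transformations of fixed degree. J. Geom. Anal. {\bf 25} (2015), 1108--1131.
\bibitem{bc} J. Blanc, A. Calabri, On degenerations of plane Cremona transformations. Math. Z. {\bf 282} (2016), 223--245.
\bibitem{chsw} D. Cartwright, M. H\"abich, B. Sturmfels, A. Werner, Mustafin varieties. Selecta Math. {\bf 17} (2011), 757--793.
\bibitem{cd} D. Cerveau, J. D\'eserti, Transformations birationnelles de petit degr\'e. Cours Sp\'ecialis\'es 19, Soc. Math. France, 2013.
\bibitem{coskun} I. Coskun, Degenerations of surface scrolls and the Gromov--Witten invariants of Grassmannians. J. Algebraic Geom. {\bf 15} (2006), 223--284.
\bibitem{dp} A. Deopurkar, A. Patel, Counting 3-uple Veronese surfaces. Preprint, 2024.
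\bibitem{eg} D. Edidin, W. Graham, Localization in equivariant intersection theory and the Bott residue formula. Amer. J. Math. {\bf 120} (1998), 619--636.
\bibitem{fulton} W. Fulton, Intersection theory. Second edition, Springer, 1998.
\bibitem{hesse} O. Hesse, Die cubische Gleichung, von welcher die L\"osung des Problems der Homographie von M. Chasles abh\"angt. J. Reine Angew. Math. {\bf 62} (1863), 188--192.
\bibitem{hirst} T. A. Hirst, On the correlation of two planes. Proc. London Math. Soc. {\bf 5} (1874), 40--70.
\bibitem{kleiman} S. Kleiman, The transversality of a general translate. Compositio Math. {\bf 28} (1974), 287--297.
\bibitem{schubert} H. Schubert, Kalk\"ul der abz\"ahlenden Geometrie. Teubner, Leipzig, 1879.
\bibitem{vainsencher} I. Vainsencher, Complete collineations and blowing up determinantal ideals. Math. Ann. {\bf 267} (1984), 417--432.
\end{thebibliography}
\end{document}
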